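\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide,booktabs,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\thet}{\vartheta}
\newcommand{\hk}{hyper-K\"ahler}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{$G_2$-manifolds with non-abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
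We show that the fundamental group of a closed 7-manifold with holonomy $G_2$
need not be abelian, or even nilpotent. Most of the examples are made from a
single piece of an extra-twisted connected sum, by gluing its cross-section to
itself with an involution that acts freely on the K3 factor. A variant with
flat cross-section gives a non-abelian group of odd order.
\end{abstract}

\maketitle

A closed 7-manifold with a torsion-free $G_2$-structure has holonomy exactly
$G_2$ if and only if its fundamental group is finite
\cite[Proposition 10.2.2]{joyce00}. It is not known which finite groups occur.
In this paper we answer the first question that this raises, namely whether
the group has to be abelian.

For Calabi--Yau 3-folds, Beauville \cite{beauville} found an example whose
fundamental group is the quaternion group. For holonomy $G_2$, every
fundamental group that we know to have been computed is abelian. Joyce's
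resolutions of flat orbifolds \cite{joyce96, joyce00} include a few with small
abelian fundamental groups. The twisted connected sums of Kovalev
\cite{kovalev} and Corti--Haskins--Nordstr\"om--Pacini \cite{g2m} are simply
connected. Nordstr\"om's extra-twisted connected sums \cite[\S1.3]{xtcs} can
have fundamental group $\Z/2$ or $\Z/3$, and their generalisation by Goette and
Nordstr\"om \cite{gn} realises further cyclic groups. A recent comparison of the
topology of known examples can be found in \cite{mm}.

\begin{mainthm}
\label{thm:main}
Each of the following groups is the fundamental group of a closed Riemannian
7-manifold with holonomy exactly $G_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The dihedral groups $D_6$, $D_8$, $D_{10}$ and $D_{12}$.
\item The quaternion group $Q_8$ and the dicyclic group $Q_{12}$.
\item The semidihedral group $SD_{16}$ and the modular group $M_{16}$.
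\item The Heisenberg group of order $27$.
\end{enumerate}
\end{mainthm}

Subscripts denote orders. The list contains every non-abelian group of order at
most 12 except $A_4$, and $D_6$ is not nilpotent. The manifolds in (i)--(iii)
have $b_2 = 0$, and $b_3 = 19$ or $21$.

The proof rests on the main idea of \cite{xtcs}, which is to divide the pieces
of a twisted connected sum by finite groups before gluing them. Each piece has
cross-section $T^2 \times \Sigma$, where $\Sigma$ is a K3 surface, and one
circle in $T^2$ is null-homotopic in the piece. Taking the quotient changes the
shape of $T^2$, so that the gluing can use new reflections of the torus. The
null-homotopic circles from the two sides may then generate a subgroup of index
$p > 1$ in $\pi_1 T^2$, and the sum has fundamental group $\Z/p$. Gluing two
such pieces can never give a non-abelian group, since $\pi_1 T^2$ surjects onto
the fundamental group of the result.

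We instead take one piece and glue its cross-section to itself by an involution.
The reflection of the torus now becomes an element of the fundamental group,
and the gluing angle controls how it acts on $\Z/p$. The preliminary quotient
is essential: without it $p = 1$. To get a manifold we need the involution to
be free, and we achieve that by finding \hk{} rotations that are also Enriques
involutions.

Several of the ingredients come from earlier work. Pieces divided by cyclic
groups of order greater than 2, including those obtained from cyclic covers of
Fano 3-folds, are due to Goette and Nordstr\"om \cite{gn}. Free quotients of the
product of a Calabi--Yau 3-fold and a circle are the ``barely $G_2$'' manifolds
of Harvey and Moore \cite{hm}, and our self-gluing amounts to attaching half of
one. Enriques involutions are used to make actions on $T^2 \times \Sigma$ free
by Oguiso and Sakurai \cite{os}. All of the analysis is quoted.

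We do not determine which finite groups occur. In particular, we do not know
whether $A_4$ does, or whether the group must be solvable.

\subsection*{Organisation}

We set up the construction in \S\ref{sec:basics}. It takes as input a building
block with an automorphism, provided in \S\ref{sec:blocks}, and an involution
of a K3 surface, provided in \S\ref{sec:match}. We compute the fundamental
group and Betti numbers of the result in \S\ref{sec:top}, and prove
Theorem~\ref{thm:main} in \S\ref{sec:examples}. Part (iv) needs a different
cross-section, and is treated separately in \S\ref{subsec:flat}.

\section{The basics of the construction}
\label{sec:basics}

\subsection{Gluing}

By an \emph{ACyl $G_2$-manifold} we mean a 7-manifold with a torsion-free
$G_2$-structure $\varphi$ and a single end $\R^+ \times X$, with compact
complement, along which $\varphi$ converges exponentially with all derivatives
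to a translation-invariant $G_2$-structure $\varphi_\infty$. The holonomy may be
any subgroup of $G_2$. We use the following result of Kovalev
\cite[Theorem 5.34]{kovalev}, in the general form found in \cite{glued, kn}.

\begin{thm}
\label{thm:glue}
Let $M_\pm$ be ACyl $G_2$-manifolds with cross-sections $X_\pm$. Suppose that
$f : X_+ \to X_-$ is a diffeomorphism such that $(t,x) \mapsto (-t, f(x))$
identifies the limits of their $G_2$-structures. Then the closed manifold
obtained by truncating $M_\pm$ and gluing the boundaries by $f$ admits a
torsion-free $G_2$-structure.
\end{thm}

\subsection{The piece}
\label{subsec:piece}

We follow the conventions of \cite[\S1]{xtcs}.

\begin{defn}
A \emph{block of order $k$} consists of
\begin{itemize}
\item a smooth projective 3-fold $Z$ with a morphism to $\PP^1$, one fibre of
which is a smooth anticanonical K3 surface $\Sigma$, such that
$V := Z \setminus \Sigma$ is simply connected;
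\item an automorphism $\tau$ of $Z$ of order $k$, which fixes $\Sigma$ pointwise
and covers a rotation of $\PP^1$ of order~$k$;
\item a $\tau$-invariant K\"ahler class on $Z$.
\end{itemize}
A \hk{} triple $(\omega^I, \omega^J, \omega^K)$ on $\Sigma$ is \emph{compatible}
with the block if $\omega^J + i\omega^K$ is holomorphic and $[\omega^I]$ is the
restriction of the K\"ahler class.
\end{defn}

The end of $V$ is $\R^+ \times S^1 \times \Sigma$. Write $t$ for the coordinate
on $\R^+$, and $u \in \R/\Z$ for that on the circle.

\begin{thm}[{Haskins--Hein--Nordstr\"om \cite[Theorem D]{hhn}}]
\label{thm:hhn}
Given a block and a compatible triple, there is a unique ACyl Calabi--Yau
structure $(\Omega, \omega)$ on $V$ such that $\omega$ represents the
restriction of the K\"ahler class and the limits are
\[ \omega_\infty = dt \wedge du + \omega^I, \qquad
\Omega_\infty = (du - i\,dt) \wedge (\omega^J + i\omega^K). \]
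\end{thm}

We choose the coordinates on the end equivariantly. After possibly replacing
$\tau$ by its inverse, it then acts there by $u \mapsto u + \frac1k$. By
uniqueness, $\tau$ preserves $(\Omega, \omega)$. So for any $\xi > 0$ and
$\epsilon = \pm1$, the torsion-free $G_2$-structure
$dv \wedge \omega + \re \Omega$ on $\R \times V$ descends to the mapping torus
\begin{equation}
\label{eq:piece}
M_+ := (\R \times V) \,/\, (v, x) \sim (v + \xi, \tau^\epsilon x) ,
\end{equation}
which is a $\Z/k$ quotient of $S^1 \times V$. Put $z = v + iu$. Then $M_+$ is an
ACyl $G_2$-manifold with cross-section $X = T^2 \times \Sigma$, where
\[ T^2 = \C/\Lambda, \qquad \Lambda = \Z\bu \oplus \Z\bw, \qquad
\bu = i, \qquad \bw = \xi + \frac{i\epsilon}{k}, \]
and the limit of its $G_2$-structure is
\begin{equation}
\label{eq:limit}
\varphi_\infty = \re\bigl(dz \wedge (\omega^I - i\omega^J)\bigr)
+ dt \wedge \bigl(\omega^K - \tfrac{i}{2}\, dz \wedge d\bar z\bigr).
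\end{equation}

\subsection{Angles}

For $\thet \in (0,\pi)$, let $\mu$ be the reflection
$z \mapsto e^{i\thet}\bar z$ of $\C$. We choose $\thet$ and $\xi$ so that $\mu$
preserves~$\Lambda$.

\begin{lem}
\label{lem:torus}
Let $p > 0$ and $a$ be integers with $a^2 \equiv 1 \bmod p$ and
$|ak + p\epsilon| < k$. Define $\thet$ and $\xi$ by
\begin{equation}
\label{eq:angle}
\cos\thet = -a - \frac{p\epsilon}{k}, \qquad \xi = \frac{\sin\thet}{p}.
\end{equation}
Then $\mu(\Lambda) = \Lambda$, and
\[ \mu(\bu) = a\bu + p\bw, \qquad \mu(\bw) = \frac{1-a^2}{p}\,\bu - a\bw . \]
\end{lem}

\begin{proof}
We have $\mu(\bu) = \sin\thet - i\cos\thet$, while
$a\bu + p\bw = p\xi + i(a + p\epsilon/k)$. These agree by \eqref{eq:angle}.
Applying $\mu$ to this identity and using $\mu^2 = 1$ gives the formula for
$\mu(\bw)$, whose coefficients are integers.
\end{proof}

\subsection{Folding}

Following \cite{xtcs}, call a diffeomorphism $r : \Sigma \to \Sigma$ a
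\emph{$\thet$-\hk{} rotation} if
\begin{equation}
\label{eq:rotation}
r^*\omega^I = \cos\thet\,\omega^I + \sin\thet\,\omega^J, \qquad
r^*\omega^J = \sin\thet\,\omega^I - \cos\thet\,\omega^J, \qquad
r^*\omega^K = -\omega^K .
\end{equation}

\begin{constr}
\label{constr:fold}
Take a block of order $k$ with a compatible triple, and
$p, a, \epsilon, \thet, \xi$ as in Lemma~\ref{lem:torus}. Let $r$ be a
$\thet$-\hk{} rotation of $\Sigma$ that is an involution without fixed points,
and let $s \in \C$ satisfy $s + \mu(s) \in \Lambda$. Then
\[ F : X \to X, \qquad (z, x) \mapsto (\mu(z) + s, \, r(x)) \]
is an involution without fixed points. The \emph{folded manifold} $M$ is the
closed 7-manifold obtained by truncating $M_+$ and identifying each point of its
boundary $X$ with its image under $F$.
\end{constr}

\begin{prop}
\label{prop:metric}
The folded manifold admits a torsion-free $G_2$-structure.
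\end{prop}

\begin{proof}
Let $\widehat F(t, y) = (-t, F(y))$ on $\R \times X$. By \eqref{eq:rotation} we
have $r^*(\omega^I - i\omega^J) = e^{-i\thet}(\omega^I + i\omega^J)$, and
$F^*dz = e^{i\thet}d\bar z$. So the first term of \eqref{eq:limit} is preserved
by $\widehat F$. The second is too, as both of its factors change sign. Hence
$\varphi_\infty$ descends to the manifold
\[ M_- := (\R \times X)/\widehat F . \]
This is an ACyl $G_2$-manifold. Its only end is the image of $\{t < 0\}$, where
the outward coordinate is $-t$ and the $G_2$-structure is exactly
$\varphi_\infty$. Thus Theorem~\ref{thm:glue} applies to $M_+$ and $M_-$ with
$f$ the identity. A truncation of $M_-$ is the mapping cylinder of $X \to X/F$,
so the result of the gluing is $M$.
\end{proof}

\section{Building blocks}
\label{sec:blocks}

We need only two families of blocks. Let $(B, k, d)$ be one of
\begin{equation}
\label{eq:cases}
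(\PP^3, \, 4, \, 4), \qquad (\text{a smooth quadric in } \PP^4, \, 3, \, 6).
\end{equation}
In both cases $-K_B = \mathcal{O}(k)$. A smooth anticanonical divisor
$\Sigma \subset B$ is a K3 surface whose hyperplane class $h$ has $h^2 = d$.

\begin{prop}
\label{prop:block}
Every smooth anticanonical divisor $\Sigma \subset B$ belongs to a block of order
$k$ whose K\"ahler class restricts to $h$. With real coefficients, this block
has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^2(V) \to H^2(\Sigma)$ is an isomorphism onto $\R h$.
\item $H^3(V)^\tau \to H^3(S^1 \times \Sigma)$ has image $du \wedge h^\perp$, and
its kernel has dimension $d+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be cut out on $B$ by a form $f$ of degree $k$ in the homogeneous
coordinates $x$. Adjoin one more coordinate $y$, and let
\[ Y := \{ (x : y) \; : \; x \text{ lies on the affine cone over } B, \;\;
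y^k = f(x) \} . \]
This is the cyclic $k$-fold cover of $B$ branched over $\Sigma$, so it is smooth,
with $-K_Y = \mathcal{O}(1)$. It is a complete intersection, so it has Picard
rank 1. The automorphism $\tau : y \mapsto e^{2\pi i/k}y$ fixes
$\Sigma = \{y = 0\}$ pointwise.

Choose a linear form $\ell(x)$ that cuts out a smooth curve $C$ on $\Sigma$, and
let $Z$ be the blow-up of $Y$ along $C$. Then $\tau$ lifts to $Z$, and $y/\ell$
defines an equivariant morphism $Z \to \PP^1$. The proper transform of $\Sigma$
is a fibre and is anticanonical. If $H$ is the pull-back of the hyperplane class
and $E$ is the exceptional divisor, then $(nH - E)/(n-1)$ is a $\tau$-invariant
K\"ahler class for large $n$, and it restricts to $h$.

Since $Y$ is Fano, $Z$ is a building block in the sense of
\cite[Proposition 5.7]{cym}. By that result and
\cite[Lemma 5.3 and Corollary 5.4]{cym}, $V$ is simply connected, (i) holds, and
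there is an exact sequence
\[ 0 \to H^3(Z) \to H^3(V) \to du \wedge h^\perp \to 0, \]
whose second map is restriction to $S^1 \times \Sigma$. The action of $\tau$ on
the last term is trivial. Finally
$H^3(Z)^\tau \cong H^3(B) \oplus H^1(C)$, where $H^3(B) = 0$ and $b_1(C) = d+2$
by adjunction. This proves (ii).
\end{proof}

\section{The matching problem}
\label{sec:match}

In a twisted connected sum one looks for a \hk{} rotation between two K3
surfaces. Here the rotation must be a free involution of one K3 surface, which
must also embed in $B$. We construct the surface from its periods, using the
surjectivity of the period map and the Torelli theorem
\cite[Chapter VIII]{bhpv}, along with two further facts.

\begin{itemize}
\item A holomorphic involution of a K3 surface that acts as $-1$ on $H^{2,0}$ has
no fixed points if its invariant lattice is $(U \oplus E_8)(2)$
\cite{nikulin}. Here $U$ is the hyperbolic plane, $E_8$ is negative definite,
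and $(2)$ means that the form is doubled.
\item Let $h$ be an ample class on a K3 surface with $h^2 = 4$ or $6$, and suppose
that no class $e$ in the Picard lattice has $e^2 = 0$ and $e.h \in \{1,2\}$.
Then $h$ is very ample. It embeds the surface as a quartic in $\PP^3$, or as the
complete intersection of a quadric and a cubic in $\PP^4$, respectively
\cite{sd}.
\end{itemize}

\begin{thm}
\label{thm:matching}
Let $(B,k,d)$ be as in \eqref{eq:cases}, let $c$ be an even integer with
$|c| < d$, and define $\thet \in (0,\pi)$ by $\cos\thet = c/d$. Then there is a
smooth anticanonical divisor $\Sigma \subset B$ with a \hk{} triple and an
involution $r$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega^J + i\omega^K$ is holomorphic and $[\omega^I]$ is the hyperplane
class $h$;
\item $r$ is a $\thet$-\hk{} rotation without fixed points;
\item the $r$-invariant part of $H^2(\Sigma)$ has rank $10$.
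\end{enumerate}
\end{thm}

\begin{proof}
\emph{The lattice.} Write the K3 lattice as $L = U \oplus P \oplus P$ with
$P = U \oplus E_8$, and define an involution of $L$ by
$r(x_0, x_1, x_2) = (-x_0, x_2, x_1)$. Its invariant lattice is
$L^+ \cong P(2)$, in which all squares are divisible by 4. Its anti-invariant
lattice $L^-$ has signature $(2,10)$.

Let $e, f$ be a basis of $U \subset P$ with $e^2 = f^2 = 0$ and $e.f = 1$, and put
\[ h := \bigl(0, \; e + \tfrac{d}{2}f, \; \tfrac{c}{2}f\bigr), \qquad
h_\pm := h \pm rh . \]
Then $h^2 = d$ and $h.rh = c$, so $h_\pm^2 = 2(d \pm c) > 0$. The class $h_-$ is
primitive, because one of its coordinates is~1.

The orthogonal complement of $h_-$ in $L^- \otimes \R$ has signature $(1,10)$. By
avoiding countably many hyperplanes, we can choose a positive vector $y$ in it
such that the only elements of $L^-$ orthogonal to $y$ are the multiples of
$h_-$. If $x \in L$ is orthogonal to $y$, then so is $x - rx \in L^-$. Hence
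\begin{equation}
\label{eq:key}
x \in L, \;\; x.y = 0 \quad\Longrightarrow\quad
x - rx = n h_- \;\text{ and }\; x.h_- = n(d-c), \;\text{ for some } n \in \Z .
\end{equation}
The last equation follows from $2x.h_- = (x - rx).h_-$.

\emph{The involution.} Let $\Sigma'$ be a marked K3 surface whose period plane is
spanned by $h_-$ and $y$. By \eqref{eq:key}, its Picard lattice is $L^+$. This
contains no class of square $-2$, so the K\"ahler cone is the whole positive
cone. After possibly changing the sign of the marking, $h_+$ is therefore a
K\"ahler class. The isometry $r$ fixes $h_+$ and acts as $-1$ on the period plane.
By the Torelli theorem it is induced by a holomorphic involution of $\Sigma'$,
which we also call $r$. This involution has no fixed points, by the first fact
above.

Let $\omega_1, \omega_2, \omega_3$ be a \hk{} triple on $\Sigma'$ whose classes
are the positive multiples of $h_+, h_-, \pm y$ of square $d$, where $\omega_1$ is
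the Ricci-flat K\"ahler form. It is unique in its class, so
$r^*\omega_1 = \omega_1$. The other two forms are real parts of holomorphic
2-forms, so $r^*$ changes their signs. Set
\[ \omega^I := \cos\tfrac{\thet}{2}\,\omega_1 + \sin\tfrac{\thet}{2}\,\omega_2,
\qquad
\omega^J := \sin\tfrac{\thet}{2}\,\omega_1 - \cos\tfrac{\thet}{2}\,\omega_2,
\qquad
\omega^K := -\omega_3 . \]
This is a rotation of the triple, and it satisfies \eqref{eq:rotation}. Since
$h_+^2 = 4d\cos^2\frac{\thet}{2}$ and $h_-^2 = 4d\sin^2\frac{\thet}{2}$, we have
$[\omega^I] = \frac12(h_+ + h_-) = h$.

\emph{The embedding.} Let $\Sigma$ be the same 4-manifold with the complex
structure for which $\omega^J + i\omega^K$ is holomorphic. The integral class $h$
is K\"ahler on $\Sigma$, hence ample. Let $x$ belong to the Picard lattice of
$\Sigma$. Then $x$ is orthogonal to $y$, and also to $[\omega^J]$, which is
proportional to $rh - \frac{c}{d}h$. By \eqref{eq:key},
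\[ \Bigl(1 - \frac{c}{d}\Bigr)\, x.h = x.h - x.rh = n(d-c), \]
so $x.h = nd$. Thus every curve on $\Sigma$ has degree divisible by $d$.

In particular $h$ is very ample, by the second fact above. If $d = 4$, we are
done. If $d = 6$, then $\Sigma$ is cut out by a cubic on a quadric in $\PP^4$. A
singular quadric in $\PP^4$ contains a plane, which would meet $\Sigma$ in a curve
of degree 3. So the quadric is smooth, as required.
\end{proof}

\begin{rmk}
The parity condition on $c$ is necessary. For a free involution $r$, the points
where a generic cycle meets its image are paired by $r$, so $h.rh$ is even. This
excludes some of the angles allowed by Lemma~\ref{lem:torus}. For instance,
$(k,p,a,\epsilon) = (4,7,1,-1)$ would lead to $D_{14}$, but requires $c = 3$.
\end{rmk}

\section{Topology}
\label{sec:top}

Let $M$ be a folded manifold. We keep the decomposition $M = M_+ \cup M_-$ from
the proof of Proposition~\ref{prop:metric}, and recall that $M_-$ retracts onto
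$X/F$.

\subsection{The fundamental group}

Write $s + \mu(s) = m'\bu + m\bw$ with $m, m' \in \Z$.

\begin{prop}
\label{prop:pi1}
The fundamental group of $M$ has order $2p$, and presentation
\[ \pi_1 M = \langle\, w, \kappa \mid w^p = 1, \;\;
\kappa w \kappa^{-1} = w^{-a}, \;\; \kappa^2 = w^m \,\rangle . \]
In particular, $M$ admits a metric with holonomy exactly $G_2$.
\end{prop}

\begin{proof}
We have $\pi_1 X = \Lambda$. Since $V$ is simply connected, \eqref{eq:piece} shows
that $\pi_1 X \to \pi_1 M_+$ is surjective with kernel $\Z\bu$. By van Kampen's
theorem, $\pi_1 M$ is the quotient of $\pi_1 M_-$ by the normal closure of $\bu$.

The group $\pi_1 M_-$ acts on the universal cover $\C \times \Sigma$ of $X/F$. It
contains $\Lambda$ with index 2, and is generated by $\Lambda$ and the lift
$\kappa : (z,x) \mapsto (\mu(z) + s, r(x))$ of $F$. Conjugation by $\kappa$ acts
on $\Lambda$ as $\mu$, and $\kappa^2$ is translation by $s + \mu(s)$. By
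Lemma~\ref{lem:torus}, the normal closure of $\bu$ is therefore
\[ \Z\bu + \Z\mu(\bu) = \Z\bu \oplus p\Z\bw . \]
The quotient of $\Lambda$ by this subgroup is cyclic of order $p$, generated by
the image $w$ of $\bw$. The formula for $\mu(\bw)$ shows that $\kappa$ conjugates
$w$ to $w^{-a}$. This gives the order and the presentation. The last claim
follows from Proposition~\ref{prop:metric}, since $\pi_1 M$ is finite.
\end{proof}

\subsection{Betti numbers}

\begin{prop}
\label{prop:betti}
If $M$ is constructed from Proposition~\ref{prop:block} and
Theorem~\ref{thm:matching}, then $b_2(M) = 0$ and $b_3(M) = d + 15$.
\end{prop}

\begin{proof}
We apply the Mayer--Vietoris sequence with real coefficients. The cohomology of
$M_+$ is the $\Z/k$-invariant part of $H^*(S^1 \times V)$, and that of $M_-$ is
the $F$-invariant part of $H^*(X)$.

In degree 1 the images in $H^1(X)$ are spanned by $dv$ and
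$\re(e^{-i\thet/2}dz)$, so they are complementary.

In degree 2, both restriction maps are injective. Their images are $\R h$ and
the 10-dimensional $r$-invariant part of $H^2(\Sigma)$, since $F$ reverses the
area form of $T^2$. These intersect trivially, because $rh \neq h$. So
$b_2(M) = 0$, and the cokernel in $H^2(X)$ contributes $23 - 11 = 12$ to
$b_3(M)$.

By Proposition~\ref{prop:block}, the map $H^3(M_+) \to H^3(X)$ has a kernel of
dimension $d+2$. Its image consists of the classes
$dv \wedge \alpha + du \wedge \beta$ with $\alpha \in \R h$ and $\beta \perp h$.
Such a class is $F$-invariant if and only if
$r^*\alpha = \cos\thet\,\alpha + \sin\thet\,\beta$, that is, if and only if
$(\alpha,\beta)$ is a multiple of $([\omega^I], [\omega^J])$. Altogether
$b_3(M) = 12 + (d+2) + 1$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Folded manifolds}

\begin{table}[t]
\[
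\renewcommand{\arraystretch}{1.25}
\begin{array}{ccrrrrcccc}
\toprule
k & p & a & \epsilon & \cos\thet & c & s & m & \pi_1 M & b_3(M) \\
\midrule
3 & 3 & 1 & -1 & 0 & 0 & 0 & 0 & D_6 & 21 \\
3 & 4 & 1 & -1 & \frac13 & 2 & 0 & 0 & D_8 & 21 \\
3 & 5 & 1 & -1 & \frac23 & 4 & 0 & 0 & D_{10} & 21 \\
4 & 6 & 1 & -1 & \frac12 & 2 & 0 & 0 & D_{12} & 19 \\
3 & 4 & 1 & -1 & \frac13 & 2 & \frac12(\bu + 2\bw) & 2 & Q_8 & 21 \\
4 & 6 & 1 & -1 & \frac12 & 2 & \frac12(\bu + 3\bw) & 3 & Q_{12} & 19 \\
3 & 8 & -3 & 1 & \frac13 & 2 & 0 & 0 & SD_{16} & 21 \\
3 & 8 & 3 & -1 & -\frac13 & -2 & 0 & 0 & M_{16} & 21 \\
\bottomrule
\end{array}
\]
\caption{Folded manifolds with non-abelian fundamental group}
\label{table:folded}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)--(iii)}]
Take a row of Table~\ref{table:folded}, with $d = 6$ if $k = 3$ and $d = 4$ if
$k = 4$. The integers $k, p, a, \epsilon$ satisfy the hypotheses of
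Lemma~\ref{lem:torus}, the angle is given by \eqref{eq:angle}, and
$c = d\cos\thet$ is even. Theorem~\ref{thm:matching} provides $\Sigma \subset B$
and $r$. Proposition~\ref{prop:block} then provides a block of order $k$ with
which the \hk{} triple on $\Sigma$ is compatible.

In the two rows with $s \neq 0$ we have $a = 1$, so $\mu(\bu) = \bu + p\bw$ and
$\mu(\bw) = -\bw$. Hence $\mu$ fixes $s$, and
$s + \mu(s) = \bu + \frac{p}{2}\bw \in \Lambda$.

So Construction~\ref{constr:fold} applies to every row, and
Proposition~\ref{prop:pi1} gives a metric with holonomy $G_2$ and identifies the
fundamental group. When $a = 1$, the element $\kappa$ inverts $w$. The group is
then dihedral if $m = 0$, and dicyclic if $m = p/2$. In the last two rows,
$\kappa$ is an involution that conjugates $w$ to $w^3$ and to $w^5$ respectively.
These are the standard presentations of $SD_{16}$ and $M_{16}$.
\end{proof}

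\subsection{A group of odd order}
\label{subsec:flat}

The cross-section $T^2 \times \Sigma$ is of no use for part (iv). An
automorphism of odd order of a K3 surface has a fixed point, by the holomorphic
Lefschetz formula. So a group of odd order that acts freely on
$T^2 \times \Sigma$, preserving $\varphi_\infty$, acts freely on $T^2$ and is
abelian.

We therefore use a flat cross-section. We carry out the hexagonal matching with
angle $\frac{\pi}{3}$ from \cite[\S1.3]{xtcs}, which on its own gives
fundamental group $\Z/3$, in three complex directions at once. We also divide
both pieces by a group that rotates two of those directions. Such a gluing can be
viewed as the resolution of a flat orbifold, as in \cite{kn}, so the metric comes
from the following result.

\begin{thm}[{Joyce \cite[\S2.2]{joyce96}, \cite[Chapter 11]{joyce00}}]
\label{thm:joyce}
Let $O$ be the quotient of a flat $T^7$ by a finite group that preserves a
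parallel $G_2$-structure. Suppose that near each component of its singular set,
$O$ is modelled on $(T^3 \times \C^2/{\pm1})/H$. Here $H$ is a finite group that
acts freely on $T^3$, and acts on $\C^2/{\pm1}$ preserving one of the complex
structures induced by the $G_2$-structure. Then replacing each $\C^2/{\pm1}$ by
its minimal resolution gives a closed manifold with a torsion-free
$G_2$-structure.
\end{thm}

Let $\eta = e^{2\pi i/3}$, $\cE = \Z[\eta]$ and $\delta = \sqrt{-3}$, and let
$\chi : \cE \to \cE/\delta\cE = \Z/3$ be the quotient map. Let $A \subset \R^2$ be
a hexagonal lattice, and $\rho$ the rotation of $\R^2$ through $\frac{2\pi}{3}$.
Write $\C^3 = \C \oplus (\R^2 \otimes \C)$, with its standard forms $\omega$ and
$\Omega$. Let $\Pi$ be the group of transformations
\begin{equation}
\label{eq:Pi}
(z, y) \mapsto \bigl(z + n, \; \rho^{\chi(n)}y + \lambda\bigr), \qquad
n \in \cE, \quad \lambda \in A \otimes \cE .
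\end{equation}
It acts freely and cocompactly, and preserves $\omega$ and $\Omega$. The
cross-section is $\C^3/\Pi$.

Define involutions of $\C^3$ by $\sigma_+(x) = \bar x$ and
$\sigma_-(x) = \eta \bar x$. Both reverse $\omega$, and both preserve
$\re\Omega$ since $\eta^3 = 1$. They commute with $\rho$ and act trivially on
$\cE/\delta\cE$. It follows that they normalise $\Pi$, acting on $n$ and $\lambda$
in the obvious way. Let $G$ be the group of isometries of $\R \times \C^3$
generated by $\Pi$ and
\[ \hat\sigma_+(t, x) = (-t, \sigma_+ x), \qquad
\hat\sigma_-(t, x) = (2-t, \sigma_- x). \]
It preserves the $G_2$-structure $dt \wedge \omega + \re\Omega$. The quotient
$G/\Pi$ is an infinite dihedral group, acting faithfully on the coordinate $t$. So
$G$ is crystallographic, and $O := (\R \times \C^3)/G$ is a finite quotient of a
flat torus.

\begin{lem}
\label{lem:fixed}
The non-trivial elements of $G$ that have fixed points are the conjugates of
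$\gamma\hat\sigma_\pm$, where $\gamma$ is translation by a vector in
\[ K_+ = (\Z \oplus A) \otimes \delta\Z \qquad\text{or}\qquad
K_- = (\Z \oplus A) \otimes \delta\eta^2\Z \]
respectively.
\end{lem}

\begin{proof}
Since $\Pi$ acts freely, such an element acts on $t$ by a reflection. So it is
conjugate to $\gamma\hat\sigma_\pm$ for some $\gamma \in \Pi$. Its square lies in
$\Pi$, so it has a fixed point if and only if it is an involution.

Write $\gamma$ as in \eqref{eq:Pi}. If $\gamma\sigma_\pm$ is an involution, then
its action on $z$ shows that $\sigma_\pm(n) = -n$. The $-1$-eigenlattices of
$\sigma_+$ and $\sigma_-$ on $\cE$ are $\delta\Z$ and $\delta\eta^2\Z$. Both lie in
the kernel of $\chi$, so $\gamma$ is a translation. For a translation $\gamma$, the
element $\gamma\sigma_\pm$ is an involution exactly when $\sigma_\pm$ reverses the
translation vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iv)}]
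Every non-trivial point stabiliser in $G$ has order 2, because it meets $\Pi$
trivially. So the singular set of $O$ is a disjoint union of flat 3-manifolds,
with normal cone $\R^4/{\pm1}$. Each is the quotient of an affine 3-plane $P$ by
its stabiliser in $\Pi$, which acts freely on $P$.

The linear parts of the elements of this stabiliser are powers of $\rho$. They fix
the unit vector along $P$ in the $z$-direction. Hence they preserve the complex
structure that the cross product with this vector defines on the normal space.
Thus Theorem~\ref{thm:joyce} applies, with each $H$ of order 1 or 3, and gives a
closed manifold $M$ with a torsion-free $G_2$-structure.

Both $\C^2/{\pm1}$ and its minimal resolution are simply connected, so van
Kampen's theorem gives $\pi_1 M = \pi_1 O$. By Armstrong \cite{armstrong}, this is
the quotient of $G$ by the subgroup generated by the elements with fixed points.

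Since $\Z + \eta^2\Z = \cE$, the lattices $K_\pm$ generate
$K := (\Z \oplus A) \otimes \delta\cE$, which is a normal subgroup of $G$. The
involutions $\hat\sigma_\pm$ act trivially on $\Pi/K$. So $G/K$ is the direct
product of $\Pi/K$ and the infinite dihedral group that they generate. By
Lemma~\ref{lem:fixed}, the elements with fixed points generate exactly the
pre-image of the second factor. Hence
\[ \pi_1 M \cong \Pi/K \cong (A/3A) \rtimes_\rho \Z/3 . \]
In a suitable basis of $A$, the rotation $\rho$ has matrix
$\left(\begin{smallmatrix} 0 & -1 \\ 1 & -1 \end{smallmatrix}\right)$. It
therefore acts on $A/3A \cong (\Z/3)^2$ with order 3, and so as a non-trivial
unipotent matrix. Thus $\pi_1 M$ is the Heisenberg group of order 27. As this is
finite, the holonomy is exactly $G_2$.
\end{proof}

\end{document}
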